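\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}
\newcommand{\OO}{\mathcal O}
\newcommand{\OG}{\mathcal O(A_\G)}
\newcommand{\X}{\mathfrak X}
\newcommand{\p}{^\perp}
\newcommand{\ad}{\operatorname{ad}}

\title[Contracting outer space for 2-dimensional Artin groups]{An explicit contraction of outer space for 2-dimensional right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charney, Crisp and Vogtmann that their outer space for a right-angled Artin group $\AG$, with $\G$ connected and triangle-free, is finite dimensional and contractible and carries a proper action of $Out^0(\AG)$. The contraction is given by a single formula for translation lengths. We use neither folding paths nor the contractibility of outer space for a free group, which we obtain along the way.
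\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group $\AG$, with a generator for each vertex and a commutation relation for each edge. When $\G$ has no edges this is a free group $F$, and $Out(F)$ acts properly on the outer space $\OO(F)$ of Culler and Vogtmann \cite{CV}. When $\G$ is connected and triangle-free, with at least two edges, Charney, Crisp and Vogtmann \cite{CCV} built an analogous space $\OG$ from actions on products of trees. They proved that \emph{$\OG$ is finite dimensional and contractible, and the finite index subgroup $Out^0(\AG)$ of $Out(\AG)$ acts on it properly}. In this paper we give a simpler proof of their theorem. Its three assertions appear below as Corollary~\ref{finitedim} and Theorems~\ref{contractible} and~\ref{proper}.

The hard part is contractibility. Apart from some Euclidean parameters, a point of $\OG$ is a family of actions of free groups on trees which agree on certain shared free factors. One must therefore contract several copies of $\OO(F)$ at once while preserving this agreement. For a single copy there are the combinatorial argument of \cite{CV,Vog}, Hatcher's surgery on spheres \cite{Hat}, and Skora's unfolding of morphisms \cite{Sko}. The proof in \cite{CCV} uses the last of these. It shows that convex hulls of projections between axes vary continuously, builds trees and morphisms from these hulls, and then appeals to the continuity of Skora's deformation, a delicate theorem proved in \cite[Section 3]{GL1} (see also \cite{Clay,GL2}). The later outer spaces of \cite{CSV,BCV} are defined differently, and we do not use them.

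We replace all of this by one construction. Given an $F$-tree $T$, place a copy of $T$ at each vertex of the Cayley tree of $F$, and glue neighboring copies along balls of radius $\kappa/2$. Distances in the resulting tree have the form
\[
\max\ \bigl(\text{length of a polygonal path in $T$}\ -\ \kappa\cdot\text{number of its corners}\bigr),
\]
where the corners are chosen from a finite list of centers of balls. The formula also makes sense for negative $\kappa$. If we shrink $T$ to a point while $\kappa$ runs from $\infty$ to $-1$, it passes from the metric of $T$ to the word metric. Continuity and compatibility with free factors can both be read off from it.

The gluing is a variant of the construction of a tree from a system of isometries; see Gaboriau and Levitt \cite{GaL} and \cite[Section 3.2]{CHL}. Reaching a standard tree by unfolding is Skora's idea, and Steiner's thesis \cite{Ste}, which we have not seen, gives another early contraction through actions on trees. The use of one basepoint for each generator comes from \cite{CCV}. For paths in $\R$, a formula like the one above is familiar as truncated variation \cite{LM}. What we add is the choice of balls as gluing sets and the resulting closed formula for a contraction.

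Sections~\ref{prelim} and~\ref{outerspace} set up the space, and Section~\ref{contraction} contracts it. Section~\ref{action} proves properness. There we keep the strategy of \cite{CCV}, but shorten it by embedding a certain kernel in a lattice instead of computing it. This also recovers the Tits alternative for $Out(\AG)$. We take definitions from \cite{CCV} but none of its results, and we do not revisit its estimates of cohomological dimension.

\section{Preliminaries}\label{prelim}

\subsection{Actions of free groups on trees}

For a finitely generated free group $F$, let $\OO(F)$ be the set of free, minimal, isometric actions of $F$ on metric simplicial trees, up to equivariant isometry. It carries the equivariant Gromov--Hausdorff topology: $T'$ is near $T$ if a given finite set of points of $T$ has a counterpart in $T'$ for which finitely many given distances $d(x,gy)$ are nearly the same.

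Each $g\neq 1$ has an axis $\alpha(g)$ in $T$, with ends $g^{\pm\infty}$, and a translation length $\|g\|=\|g\|_T>0$. Axes of non-commuting elements have no end in common. The minimal subtree of a non-trivial subgroup is the union of the axes of its elements. Since $d(x,gx)=\|g\|+2d(x,\alpha(g))$, we have
\begin{equation}\label{length}
\|g\|=d(x,g^2x)-d(x,gx)\qquad\text{for every point } x.
\end{equation}
We quote two standard facts, for $F$ of rank $n\geq2$. The map $\OO(F)\to\R^F$, $T\mapsto(\|g\|_T)_{g\in F}$, is injective \cite{CM} and is a homeomorphism onto its image \cite{Pau}. The space $\OO(F)$ has dimension $3n-3$, and $Out(F)$ acts on it properly \cite{CV}.

\subsection{The subgraph $\G_0$}

\emph{Throughout, as in \cite{CCV}, the graph $\G$ is connected and triangle-free and has at least two edges.} A \emph{leaf} is a vertex of valence one in $\G$. Write $L_v$ for the set of neighbors of $v$, put $st(v)=L_v\cup\{v\}$, and let $[v]$ be the set of vertices $u$ with $L_u=L_v$.

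Choose one vertex from each class $[v]$ for which $L_v$ is maximal under inclusion. Call the chosen set $V_0$, and let $\G_0$ be the full subgraph it spans. If $\G$ is a star, we instead let $V_0$ consist of its center. For $v\in V_0$, maximality says that $L_v\subseteq L_x$ only if $x\in[v]$. We set $J_v=L_v*[v]$, and call $v$ \emph{cyclic} if $[v]=\{v\}$. The neighbor of a leaf is always a cyclic vertex of $V_0$. If an edge $e$ of $\G_0$ joins $v$ and $w$, then $[w]\subseteq L_v$, and we set $J_e=J_v\cap J_w=[v]*[w]$.

\begin{lemma}\label{graph}
The graph $\G_0$ is connected and contains no leaf of $\G$, and the joins $J_v$, $v\in V_0$, contain all vertices of $\G$. If $\G$ is not a star, then $\G_0$ has an edge.
\end{lemma}

\begin{proof}
We may assume that $\G$ is not a star. Send each vertex $u$ to some $u'\in V_0$ with $L_u\subseteq L_{u'}$. This map fixes $V_0$. If $x$ is adjacent to $u$, then $x\in L_{u'}$, so $x'$ is adjacent to $u'$. Hence the links $L_v$, $v\in V_0$, cover $\G$, and $\G$ retracts onto $\G_0$ by a map taking edges to edges. Finally, the neighbor of a leaf $u$ has a non-leaf neighbor $x$, and $L_u\subsetneq L_x$.
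\end{proof}

\subsection{Special subgroups and automorphisms}

A set $\Theta$ of vertices generates a subgroup $A_\Theta$, onto which $\AG$ retracts by killing the other generators. We have $A_\Theta\cap A_\Lambda=A_{\Theta\cap\Lambda}$. With $\Theta\p=\bigcap_{x\in\Theta}st(x)$, the centralizer of $A_\Theta$ is $A_{\Theta\p}$ \cite{Ser} and its normalizer is $A_{\Theta\cup\Theta\p}$ \cite{God}. In particular, for $v\in V_0$ the groups $A_{L_v}$ and $A_{[v]}$ are free, and the normalizer of $A_{[v]}$ is $A_{J_v}=A_{L_v}\times A_{[v]}$.

Write $\ad(g)$ for $a\mapsto gag^{-1}$. The group $Out^0(\AG)$ is generated by the classes of the following automorphisms: \emph{inversions} $s\mapsto s^{-1}$; \emph{transvections} $s\mapsto sx$, where $x\neq s$ and $L_s\subseteq st(x)$; and \emph{partial conjugations}, which conjugate one component of $\G-st(x)$ by $x$. These and the symmetries of $\G$ generate $Out(\AG)$ \cite{Lau}, so $Out^0(\AG)$ has finite index. If $s\mapsto sx$ is a transvection and $s$ is not a leaf, then $L_s\subseteq L_x$, since $\G$ has no triangles.

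\section{Outer space}\label{outerspace}

\subsection{Basepoints}

Let $T\in\OO(F)$, and let $g,h\in F$ be non-commuting. The \emph{basepoint} $b(g,h)$ is the point of $\alpha(g)$ closest to the end $h^{+\infty}$, that is, the median of the three ends $g^{-\infty},g^{+\infty},h^{+\infty}$. It can be computed in any subtree containing both axes. Translates of basepoints are basepoints, since $k\,b(g,h)=b(kgk^{-1},khk^{-1})$.

\begin{lemma}\label{basepoints}
The distance $d(b(g,h),b(g',h'))$ is a continuous function of $T$.
\end{lemma}

\begin{proof}
Let $(p|q)_x$ denote the length of $[x,p]\cap[x,q]$. For $k\neq1$, the segment $[x,k^Nx]$ follows the ray from $x$ to $k^{+\infty}$ for a distance at least $N\|k\|$. So $b(g,h)$ is the median of $g^{-N}x,g^Nx,h^Nx$, provided that the three products $(\cdot|\cdot)_x$ of these points are less than $N\min(\|g\|,\|h\|)$.

Fix $T$ and $x\in T$. The products stay bounded as $N\to\infty$, so for large $N$ the proviso holds for both $(g,h)$ and $(g',h')$. By \eqref{length} it consists of strict inequalities in finitely many distances between points of $Fx$. It therefore persists in all nearby trees, with $x$ replaced by its counterpart.

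It remains to note that the distance between two medians is a continuous function of the distances between the six points defining them. Indeed, the median $m$ of $p_1,p_2,p_3$ satisfies $2d(p_1,m)=d(p_1,p_2)+d(p_1,p_3)-d(p_2,p_3)$, and $d(m,z)=\max_i\,(d(p_i,z)-d(p_i,m))$ for every $z$. Apply this to each median in turn.
\end{proof}

\subsection{Tree spaces}

We recall the definition from \cite{CCV}. A \emph{tree-space} for $J_v$, $v\in V_0$, is a product $X_v=T_v\times T_v\p$ with $T_v\in\OO(A_{L_v})$ and $T_v\p\in\OO(A_{[v]})$. If $v$ is not cyclic, $A_{J_v}$ acts by the product action. If $v$ is cyclic, then $T_v\p=\R$ and the action is
\[
(g,v^n)\cdot(x,r)=(gx,\ r+nt_v+\lambda(g)),
\]
where $t_v>0$ and $\lambda\colon A_{L_v}\to\R$ is a homomorphism vanishing on the non-leaves. If an edge $e$ of $\G_0$ joins $v$ and $w$, a tree-space $X_e$ for $J_e$ is the product of a tree in $\OO(A_{[v]})$ and a tree in $\OO(A_{[w]})$, with the product action.

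\begin{definition}
A point $\X=\{X_v,X_e,i_{e,v}\}$ of $\OG$ consists of a tree-space for each vertex and each edge of $\G_0$, and an $A_{J_e}$-equivariant isometric embedding $i_{e,v}\colon X_e\to X_v$ for each endpoint $v$ of each edge $e$. Two such collections are identified if they differ by equivariant isometries of the spaces $X_v$ and $X_e$.
\end{definition}

\subsection{Topology on $\OG$}\label{coordinates}

The topology is defined in \cite{CCV} by means of coordinates, which we now derive. Let $\ell$ be the number of leaves, and let
\[
Y\subseteq\prod_{v\in V_0}\OO(A_{L_v})
\]
be the set of tuples $(T_v)$ such that, whenever $w\in V_0$ is adjacent to $v,v'\in V_0$, the trees $T_v$ and $T_{v'}$ have the same translation lengths on $A_{[w]}$. Equivalently, their minimal $A_{[w]}$-subtrees are equivariantly isometric.

An equivariant isometric embedding of $X_e$ or $X_v$ in a tree-space for $J_v$ takes axes of elements of $A_{[v]}$ to axes. These axes cover the slices parallel to the $A_{[v]}$-tree, so by minimality slices go isometrically onto slices. The embedding then commutes with closest-point projection between slices, and so is a product of maps of trees. Also, an equivariant self-isometry of a tree in $\OO(F)$ is trivial if $F$ is non-abelian, since it fixes all basepoints and hence their convex hull. Thus $T_v$, $T_v\p$ and $\lambda$ are invariants of $X_v$, and the only equivariant self-isometries of $X_v$ are the translations of $T_v\p$ for $v$ cyclic.

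If $\G$ is a star with center $v$, the coordinates $T_v$, $\lambda$ and $t_v$ therefore give a bijection
\begin{equation}\label{star}
\OG\cong Y\times\R^\ell\times\R_{>0}.
\end{equation}

Otherwise, identify each $X_e$ with $T_v\p\times T_w\p$. The maps $i_{e,v}$ then amount to equivariant isometries $i(w,v)$ from $T_w\p$ onto the minimal $A_{[w]}$-subtree of $T_v$, one for each ordered pair of adjacent vertices of $\G_0$. Trees $T_w\p$ admitting such maps exist exactly when $(T_v)\in Y$, and they are determined by $(T_v)$. If $w$ is not cyclic, $i(w,v)$ is unique. If $w$ is cyclic, let $b_v(w)$ be the first of the points $b(w,u^{\pm1})$, $u\in L_v-\{w\}$, along the oriented axis of $w$ in $T_v$. Then $i(w,v)$ is specified by an arbitrary real number
\[
c_v(w)=i(w,v)^{-1}(b_v(w))\in T_w\p=\R.
\]
Translating $T_w\p$ adds the same constant to $c_v(w)$ for all $\delta_0(w)$ neighbors $v$ of $w$ in $\G_0$. Hence the coordinates $T_v$, $\lambda$ and $c_v(w)$ give a bijection
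\begin{equation}\label{nonstar}
\OG\cong Y\times\R^\ell\times\prod_{w\text{ cyclic}}\R^{\delta_0(w)}/\R.
\end{equation}

By definition, \eqref{star} and \eqref{nonstar} are homeomorphisms. (In \cite{CCV} the quotient $\R^{\delta_0(w)}/\R$ is represented by the vectors with least entry $0$.) Since $Y$ lies in a finite product of finite dimensional separable metrizable spaces, we have the following.

\begin{corollary}\label{finitedim}
The space $\OG$ is finite dimensional, and is the product of $Y$ with a Euclidean space.
\end{corollary}

\section{Contractibility}\label{contraction}

\begin{theorem}\label{contractible}
The space $\OG$ is contractible.
\end{theorem}

We begin with one free group $F$, with a basis $S$ of size at least two. For each $s\in S$ choose a \emph{partner} $s^*\in S-\{s\}$. Given $T\in\OO(F)$, put $b_s=b(s,s^*)$. To the edge $e$ from $g$ to $gs$ in the Cayley tree of $F$ assign the \emph{center} $z_e=gb_s\in T$.

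For $\kappa\in\R$ we build a space $T[\kappa]$ from the disjoint union $F\times T$ of copies of $T$, on which $F$ acts diagonally. For each edge $e$ from $g$ to $gs$:
\begin{itemize}
\item if $\kappa\geq0$, identify $(g,x)$ with $(gs,x)$ whenever $d(x,z_e)\leq\kappa/2$;
\item if $\kappa<0$, join $(g,z_e)$ to $(gs,z_e)$ by a segment of length $-\kappa$.
\end{itemize}

\begin{lemma}\label{gluing}
The space $T[\kappa]$ is a metric simplicial tree with a free isometric action of $F$. If $z_1,\dots,z_n$ are the centers of the successive edges of the geodesic from $1$ to $g$ in the Cayley tree, then
\[
d\bigl((1,x),(g,y)\bigr)=\max\ \bigl(d(x,z_{i_1})+d(z_{i_1},z_{i_2})+\dots+d(z_{i_m},y)-m\kappa\bigr).
\]
The maximum is over all sequences $1\leq i_1<\dots<i_m\leq n$, and the empty sequence contributes $d(x,y)$.
\end{lemma}

\begin{proof}
Subdivide $T$ at finitely many orbits of points, so that the centers and balls are subcomplexes. Adding the copies one at a time, outward from $1$ in the Cayley tree, we attach at each step a tree along a non-empty subtree or by a segment. So $T[\kappa]$ is a simplicial tree with finitely many edge lengths, and each copy is a subtree. The action is free because $T[\kappa]$ maps equivariantly to $T$.

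Let $1=g_0,\dots,g_n=g$ be the vertices of the geodesic, and put $f_i(y)=d((1,x),(g_i,y))$, so that $f_0(y)=d(x,y)$. The formula follows by induction from the recursion
\begin{equation}\label{recursion}
f_i(y)=\max\bigl(f_{i-1}(y),\ f_{i-1}(z_i)+d(z_i,y)-\kappa\bigr).
\end{equation}
If $\kappa<0$, the path to $(g_i,y)$ crosses the $i$th added segment. So $f_i(y)$ equals the second term, which is the larger one by the triangle inequality. If $\kappa\geq0$, the path meets the ball $B$ of radius $\kappa/2$ about $z_i$ along which the copies $g_{i-1}$ and $g_i$ are glued. Let $(g_{i-1},p)$ be the point of the copy $g_{i-1}$ closest to $(1,x)$. Then $f_{i-1}=f_{i-1}(p)+d(p,\cdot)$, and
\begin{align*}
f_i(y)-f_{i-1}(p)&=\min_{z\in B}\bigl(d(p,z)+d(z,y)\bigr)=d(p,y)+2d(B,[p,y])\\
&=\max\bigl(d(p,y),\ d(p,z_i)+d(z_i,y)-\kappa\bigr).
\end{align*}
This is \eqref{recursion}.
\end{proof}

Put $\kappa(t)=1/t-2$. For $0<t<1$, scale $T$ by $1-t$, apply the construction with $\kappa=\kappa(t)$, and let $H_t(T)\in\OO(F)$ be the minimal subtree of the result. Let $H_0(T)=T$, and let $H_1(T)$ be the Cayley tree with unit edges.

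\begin{proposition}\label{homotopy}
\leavevmode
\begin{enumerate}
\item The map $(T,t)\mapsto H_t(T)$ is continuous, and so contracts $\OO(F)$.
\item Suppose that $U\subseteq S$ is a single element or is closed under taking partners. Then the translation lengths of $F\langle U\rangle$ in $H_t(T)$ depend only on $t$, the minimal $F\langle U\rangle$-subtree of $T$ and, if $|U|>1$, the choice of partners in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x=b_s$ for any $s\in S$. In the notation of Lemma~\ref{gluing}, put
\begin{equation}\label{formula}
D_t(g)=\max\ \Bigl((1-t)\bigl(d(x,z_{i_1})+\dots+d(z_{i_m},gx)\bigr)-m\,\kappa(t)\Bigr),
\end{equation}
with distances measured in $T$. At $t=0$ we read the terms with $m>0$ as $-\infty$. Then $D_0(g)=d(x,gx)$, and $D_1(g)$ is the word length of $g$. So by \eqref{length} and Lemma~\ref{gluing},
\[
\|g\|_{H_t(T)}=D_t(g^2)-D_t(g)\qquad\text{for all } t\in[0,1].
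\]
All points in \eqref{formula} are basepoints. By Lemma~\ref{basepoints}, each of the finitely many terms is a continuous function $\OO(F)\times[0,1]\to[-\infty,\infty)$, and the term with $m=0$ is finite. Hence all translation lengths are continuous, which proves (1).

For (2), take $s\in U$ and $g\in F\langle U\rangle$. The points in \eqref{formula} are now $F\langle U\rangle$-translates of the $b_u$, $u\in U$. If $U$ is closed under partners, these points are defined within the minimal $F\langle U\rangle$-subtree. If $U=\{s\}$, they are the points $s^jb_s$ of $\alpha(s)$, and $d(s^ib_s,s^jb_s)=|i-j|\,\|s\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contractible}]
By Corollary~\ref{finitedim} it is enough to contract $Y$. For each non-cyclic $w\in V_0$, choose partners within the set $[w]$. These sets are disjoint, and each link $L_v$ either contains $[w]$ or misses it. So for every $v\in V_0$ we can extend these choices to a choice of partners in the basis $L_v$ of $A_{L_v}$. Now apply $H_t$ to every factor of $\prod_v\OO(A_{L_v})$. By Proposition~\ref{homotopy}(2), with $U=[w]$, this homotopy preserves $Y$. By Proposition~\ref{homotopy}(1), it contracts $Y$ to the tuple of Cayley trees.
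\end{proof}

\section{The action of $Out^0(\AG)$}\label{action}

\subsection{Twisting tree spaces}

\begin{lemma}\label{reps}
Let $\phi\in Out^0(\AG)$. For each $v\in V_0$, some representative $\phi_v$ of $\phi$ preserves $A_{[v]}$. It also preserves $A_{J_v}$, and is unique up to conjugation by $A_{J_v}$. For each edge $e$ of $\G_0$ joining $v$ and $w$, some representative $\phi_e$ preserves both $A_{[v]}$ and $A_{[w]}$.
\end{lemma}

\begin{proof}
We check existence on generators. Inversions preserve $A_{[v]}$. So do transvections $s\mapsto sx$, because $s\in[v]$ forces $L_v\subseteq L_x$ and hence $x\in[v]$. So do partial conjugations by $x\in J_v$. If $x\notin J_v$, then $st(x)$ misses $[v]$ and, by maximality, misses some vertex of $L_v$. Thus $[v]$ lies in one component of $\G-st(x)$, and a partial conjugation by $x$ takes $A_{[v]}$ to a conjugate. The second assertion holds because $A_{J_v}$ is the normalizer of $A_{[v]}$.

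For the third, write $\phi_v(A_{[w]})=gA_{[w]}g^{-1}$. This subgroup lies in $A_{J_v}$, so we may replace $g$ by its image under the retraction onto $A_{J_v}$. Then $\phi_e=\ad(g^{-1})\phi_v$ has the required property.
\end{proof}

Let $\bar\phi_v$ be the induced automorphism of $A_{L_v}=A_{J_v}/A_{[v]}$. The classes of the $\bar\phi_v$ define a homomorphism
\[
P\colon Out^0(\AG)\to\prod_{v\in V_0}Out(A_{L_v}).
\]
For $g\in A_{L_v}$, the element $\phi_v(g)$ centralizes $A_{[v]}$. Hence $\phi_v(g)=\bar\phi_v(g)v^{k(g)}$ for a homomorphism $k\colon A_{L_v}\to\Z$, which is zero unless $v$ is cyclic. Every generator of $Out^0(\AG)$ preserves the span in $H_1(\AG)$ of the non-leaves of $L_v$. So $k$ and $\lambda\circ\bar\phi_v$ vanish on the non-leaves. It follows that twisting the action on $X_v$ by $\phi_v$ gives another tree-space $X_v^{\phi_v}$.

Write $\phi_e=\ad(g_{e,v})\phi_v$ with $g_{e,v}\in A_{J_v}$. This element is unique, since $\AG$ has trivial center when $\G$ is not a star. The action defined in \cite{CCV} is
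\[
\X\cdot\phi=\{X_v^{\phi_v},\ X_e^{\phi_e},\ g_{e,v}^{-1}\circ i_{e,v}\}.
\]
Another choice of $\phi_v$ or $\phi_e$ differs by $\ad(h)$, with $h$ in $A_{J_v}$ or $A_{J_e}$ respectively, and translation by $h$ identifies the two results. Choosing $(\phi\psi)_v=\phi_v\psi_v$ and $(\phi\psi)_e=\phi_e\psi_e$ shows that this is a right action.

In coordinates, $\phi$ twists $T_v$ by $\bar\phi_v$. For a cyclic vertex $w$, with $\phi_w(w)=w^{\epsilon}$, it fixes $t_w$ and acts by
\begin{equation}\label{coordaction}
\lambda\mapsto\epsilon\,(\lambda\circ\bar\phi_w+t_wk),\qquad
c_v(w)\mapsto\epsilon\,\bigl(c_v(w)+\beta-\tau(g_{e,w})\bigr).
\end{equation}
Here $\tau(g)$ is the amount by which $g\in A_{J_w}$ translates $T_w\p=\R$. To compute $c_v(w)$ we have taken $\phi_v=\phi_e$, and $\beta$ is the signed distance along $\alpha(w)\subset T_v$ from $b_v(w)$ to the corresponding point for the twisted action. The signed distance between basepoints $p,q\in\alpha(w)$ equals $(d(p,wq)^2-d(p,w^{-1}q)^2)/(4\|w\|)$, so $\beta$ is continuous by Lemma~\ref{basepoints}. Thus $Out^0(\AG)$ acts by homeomorphisms.

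\subsection{The kernel of the projection homomorphism}

Let $K=\ker P$ if $\G$ is not a star. If $\G$ is a star, let $K$ be the subgroup of $\ker P$ fixing the central generator, which has index at most two.

\begin{lemma}\label{kernel}
There is an injective homomorphism
\[
\theta\colon K\to\Z^\ell\times\prod_{w\text{ cyclic}}\Z^{\delta_0(w)}/\Z,
\]
with the last factor omitted for a star, such that $\phi\in K$ fixes the $Y$-coordinate and translates the Euclidean coordinates belonging to each cyclic vertex $w$ by $t_w$ times the corresponding entries of $\theta(\phi)$.
\end{lemma}

\begin{proof}
Let $\phi\in K$ and $v\in V_0$. We claim that $\phi_v$ restricts to an inner automorphism of $A_{[v]}$. For a star this is the definition of $K$. Otherwise choose an edge $e$ of $\G_0$ from $v$ to some $w$. Then $\phi_e$ induces an inner automorphism of $A_{L_w}$ preserving the free factor $A_{[v]}$. As non-trivial free factors are their own normalizers, the claim follows.

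We may therefore choose each $\phi_v$ so that it fixes $[v]$ pointwise and $\bar\phi_v$ is the identity. It then fixes the non-leaves of $L_v$ and sends each leaf $u\in L_v$ to $uv^{k(u)}$. If $e$ joins $v$ and $w$ in $\G_0$, then $\phi_v$ and $\phi_w$ both fix $J_e$ pointwise. The centralizer of $A_{J_e}$ is generated by the cyclic vertices among $v$ and $w$, so
\begin{equation}\label{edge}
\ad(v^{n_w(v)})\,\phi_v=\ad(w^{n_v(w)})\,\phi_w
\end{equation}
for integers $n_w(v)$ and $n_v(w)$, where the exponent of a non-cyclic vertex is zero. Take \eqref{edge} as $\phi_e$. In \eqref{coordaction} we then have $\epsilon=1$ and $\beta=0$, so $\phi$ adds $t_wk(u)$ to $\lambda(u)$ and $-t_wn_v(w)$ to $c_v(w)$. Set $\theta(\phi)=(k(u),-n_v(w))$. Since $\theta(\phi)$ can be read off from the translation by which $\phi$ acts, $\theta$ is a well-defined homomorphism.

Suppose $\theta(\phi)=0$. Then $\phi_w$ fixes $J_w$ pointwise, and $n_v(w)=n(w)$ does not depend on $v$. By \eqref{edge}, the automorphisms $\ad(w^{n(w)})\phi_w$ agree across each edge of $\G_0$. By Lemma~\ref{graph} they are all equal, and this automorphism fixes every vertex of $\G$. Hence $\phi=1$.
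\end{proof}

\begin{theorem}\label{proper}
The group $Out^0(\AG)$ acts properly on $\OG$.
\end{theorem}

\begin{proof}
Let $C\subset\OG$ be compact, and let $\Sigma$ be the set of $\phi$ with $C\phi\cap C\neq\emptyset$. Each $Out(A_{L_v})$ acts properly on $\OO(A_{L_v})$, so $P(\Sigma)$ is finite and $\Sigma$ lies in finitely many cosets $K\phi_i$. If $\psi\in K$ and $\psi\phi_i\in\Sigma$, then $\psi$ moves a point of $C$ into $C\phi_i^{-1}$. On these two compact sets the Euclidean coordinates are bounded, and the lengths $t_w$ are bounded away from zero. By Lemma~\ref{kernel}, there are only finitely many possibilities for $\theta(\psi)$, and hence for $\psi$.
\end{proof}

\begin{corollary}
Every subgroup of $Out(\AG)$ is virtually solvable or contains a non-abelian free group.
\end{corollary}

\begin{proof}
It suffices to consider a subgroup $G$ of $Out^0(\AG)$ with no non-abelian free subgroup. Its image in each $Out(A_{L_v})$ has none either, and is therefore virtually solvable by the Tits alternative for $Out(F)$ \cite{BFH1,BFH2}. So $P(G)$ is virtually solvable. By Lemma~\ref{kernel}, $\ker P$ is solvable, and hence $G$ is virtually solvable.
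\end{proof}

\end{document}
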